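\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}

\begin{document}
\title[Modular vectors for Mizuno's matrices]{All Modular Vectors for Mizuno's Rank Three Matrices of Index $(1,2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizuno's table of rank three Nahm sums of index $(1,2,2)$ contains 15 matrices and 68 linear terms. B.~Wang and L.~Wang proved that 66 of these sums are modular and that the other two have mixed weights. We prove the converse: for these matrices, no other rational linear term gives a modular function, or even a sum of congruence modular forms of different integral weights. One of our tools is a rigidity theorem for every rank and symmetrizer. It says that two modular linear terms which are congruent modulo a good prime have the same leading asymptotic coefficient.
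\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}
Throughout, $q=e^{2\pi i\tau}$ with $\mathrm{Im}\,\tau>0$, and
\[
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad n\in\Z_{\ge0}\cup\{\infty\}.
\]
By the Rogers--Ramanujan identities, $\sum_{n\ge 0}q^{n^2+bn}/(q;q)_n$ is a power of $q$ times a modular function when $b=0$ or $1$. It follows from Zagier's rank one classification \cite{Zagier} that no other rational $b$ has this property. Nahm's problem asks for both kinds of statement in higher rank.

We work with the sums introduced by Mizuno \cite{Mizuno}. Let $d\in\Z_{>0}^r$ and $D=\diag(d)$. Let $A$ be a rational matrix such that $B:=AD$ is symmetric and positive definite, and put $Q(n)=\frac12n^{\mathrm T}Bn$. For $b\in\Q^r$, the Nahm sum of index $d$ is
\begin{equation}\label{eq-Nahm}
f_b(q):=\sum_{n\in\Z_{\ge0}^r}\frac{q^{Q(n)+n^{\mathrm T}b}}{(q^{d_1};q^{d_1})_{n_1}\cdots(q^{d_r};q^{d_r})_{n_r}}.
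\end{equation}
We call $b$ a \emph{modular vector} if, for some $c\in\Q$, the function $q^cf_b$ is invariant under a finite index subgroup of $\mathrm{SL}(2,\Z)$ and meromorphic at the cusps.

Mizuno found candidates by a numerical search. His table for index $(1,2,2)$ \cite[Table 3]{Mizuno} contains 15 matrices and 68 vectors. It is reproduced in Table \ref{tab-main}, where $n=(i,j,k)$, $d=(1,2,2)$, and the examples are numbered as in \cite{WW}. B.~Wang and L.~Wang \cite{WW} found product formulas for all 68 sums. They concluded that the 66 unstarred vectors are modular, while each starred vector gives the sum of two nonzero eta quotients of weights $0$ and $1$.

\begin{table}[htbp]
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|l}\hline
No. & $Q(i,j,k)$ & Vectors $b$\\ \hline
1 & $i^2+2j^2+k^2+2ij+ik$ & $(0,0,0)$, $(0,0,1)$, $(1,0,1)$, $(2,2,1)$\\
7 & $\frac34i^2+j^2+2k^2+ij+2ik+2jk$ & $(0,0,0)$, $(\frac12,1,0)$, $(\frac32,1,2)$\\
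8 & $\frac54i^2+j^2+2k^2+ij+2ik$ & $(0,1,0)$, $(-\frac12,0,0)$, $(-1,1,0)$, $(1,1,2)$\\ \hline
2 & $i^2+2j^2+k^2+2ij+ik+2jk$ & $(-\frac12,0,0)$, $(-\frac12,0,1)$, $(\frac12,2,1)$\\
9 & $\frac54i^2+3j^2+k^2+3ij+ik+2jk$ & $(-1,-1,0)$, $(-\frac32,-2,1)$, $(-\frac12,0,1)$\\
11 & $2i^2+6j^2+4k^2+6ij+4ik+8jk$ & $(-1,-1,0)$, $(0,1,2)$\\ \hline
3 & $\frac32i^2+4j^2+k^2+4ij+2jk$ & $(-\frac12,0,1)$, $(\frac32,4,1)$\\ \hline
4 & $i^2+2j^2+2k^2+2ij+2jk$ & $(0,1,0)$, $(0,1,2)$, $(1,3,2)$\\ \hline
5 & $\frac32i^2+2j^2+4k^2+2ij+4ik+4jk$ & $(-\frac12,1,0)$, $(-\frac32,-1,-2)$, $(\frac12,-1,0)$, $(-1,0,-1)$,\\
 & & $(-\frac12,0,0)$, $(0,0,0)$, $(\frac32,0,2)$, $(\frac12,2,2)$,\\
 & & $(\frac12,1,0)^*$, $(\frac52,3,4)^*$\\ \hline
6 & $\frac12i^2+5j^2+4k^2+2ij+2ik+8jk$ & $(\frac12,0,0)$, $(\frac12,4,4)$\\ \hline
10 & $\frac12i^2+im+m^2+\frac12(j-k)^2$ & $(0,\frac12,-\frac12)$, $(\frac12,-\frac12,-\frac32)$, $(\frac12,\frac12,-\frac12)$,\\
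 & & $(\frac12,\frac32,\frac12)$, $(1,\frac32,\frac12)$\\
12 & $\frac34i^2+im+m^2+\frac12(j-k)^2$ & $(0,\frac12,-\frac12)$, $(-\frac12,\frac12,-\frac12)$, $(\frac12,\frac32,\frac12)$\\
13 & $2i^2+2im+m^2+\frac12(j-k)^2$ & $(0,\frac12,-\frac12)$, $(1,\frac12,-\frac12)$, $(2,\frac32,\frac12)$\\
14 & $\frac12i^2+im+2m^2+\frac12(j-k)^2$ & $(\frac12,\frac12,-\frac12)$, $(\frac12,\frac52,\frac32)$\\
15 & $i^2+2im+2m^2+\frac12(j-k)^2$ & $(0,\frac12,-\frac12)$, $(0,\frac32,\frac12)$, $(1,\frac52,\frac32)$\\ \hline
\end{tabular}
\\[2mm]
\caption{Mizuno's examples. In the last block $m=j+k$, and each vector is listed together with its image under $b_2\leftrightarrow b_3$.}
\label{tab-main}
\end{table}

Later work has gone in two directions. Du, Ji, Shen and Xu \cite{DJSX} extended some of these identities to arbitrary rank; see also Chen and Yin \cite{CY}. These results supply further modular sums. On the classification side, Hakimoglu-Brown determined all modular sums of indices $(1,1),\dots,(1,5)$ \cite{HB1,HB2} and proved finiteness theorems for index $(1,1,1)$ \cite{HB3}. Several sums in Table \ref{tab-main} collapse to rank two when $b$ lies on a special plane, but the rank two classification gives no information off that plane. Mizuno's table is restricted to vectors of small height, and as far as we know its completeness has not been proved for any of the 15 matrices. We prove it for all of them.

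\begin{theorem}\label{thm-main}
Let $d=(1,2,2)$, let $Q$ be one of the 15 forms in Table \ref{tab-main}, and let $b\in\Q^3$.
\begin{enumerate}
\item The vector $b$ is modular if and only if it is listed for $Q$ without a star.
\item There exists $c\in\Q$ such that $q^cf_b$ is a finite sum of weakly holomorphic modular forms of integral weights on a congruence subgroup if and only if $b$ is listed for $Q$.
\end{enumerate}
\end{theorem}

For instance, the four series in \cite[Theorem 1.1]{WW} are the only members of the family
\[
\sum_{i,j,k\ge0}\frac{q^{i^2+2j^2+k^2+2ij+ik+b_1i+b_2j+b_3k}}{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k},\qquad b\in\Q^3,
\]
that are modular up to a power of $q$. Also, the mixed weights of \cite[Theorem 1.4]{WW} occur nowhere else on the 15 matrices.

As in \cite{Zagier,VZ}, the expansion at $q=1$ gives polynomial equations for $b$. For Examples 2, 4, 5, 7 and 9 we avoid eliminating variables between them by using the following general result. Let $z\in(0,1)^r$ be the unique solution of
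\begin{equation}\label{eq-z}
1-z_\nu=\prod_{\mu=1}^r z_\mu^{B_{\nu\mu}/d_\mu},\qquad 1\le\nu\le r
\end{equation}
(see \cite[Section 2]{Mizuno}), and put
\[
F=\Q(z_1,\dots,z_r),\qquad x^b=\prod_\nu z_\nu^{b_\nu/d_\nu},\qquad w_\nu=\frac{z_\nu}{1-z_\nu},\qquad H=B+\diag(d_\nu w_\nu).
\]
The matrix $H$ is positive definite, so $z$ is a nondegenerate solution and $F$ is a number field. Call a prime $p\nmid 2d_1\cdots d_r$ \emph{good} if $B$ is $p$-integral, $p$ is unramified in $F$, and all $z_\nu$, all $1-z_\nu$ and $\det H$ are units above $p$. All but finitely many primes are good.

\begin{theorem}\label{thm-rigid}
Let $r$, $d$ and $A$ be arbitrary, and let $p$ be a good prime. If $b$ and $b'$ are $p$-integral modular vectors with $b\equiv b'\pmod p$, then $x^b=x^{b'}$. In particular, if $z_1,\dots,z_r$ are multiplicatively independent, there are at most $p^r$ modular vectors that are $p$-integral.
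\end{theorem}

The idea of evaluating an asymptotic series $p$-adically at a root of unity, where a Frobenius twist appears, comes from Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}. We prove the version we need directly.

Section \ref{sec-pre} gives the necessary conditions for modularity and proves Theorem \ref{thm-rigid}. Section \ref{sec-exam} treats the examples in the order of Table \ref{tab-main} and proves Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-pre}
\subsection{Asymptotic expansions and modular forms}
We use Mizuno's expansion \cite[Theorem 2.1]{Mizuno} at $q=1$. For $q=e^{-h}$ and $h\to0^+$, it has the form
\begin{equation}\label{eq-asy}
f_b(q)\sim C\,x^b\,e^{\Lambda/h}\,\Psi(b),\qquad \Psi(b)\in1+hF[b][[h]].
\end{equation}
Here $\Lambda\in\mathbb R$ and the algebraic number $C>0$ do not depend on $b$.

Let $\Qab$ be the maximal abelian extension of $\Q$. For ordinary modular Nahm sums, the first conclusion of the next lemma is the criterion of \cite{Zagier,VZ}, and the second appears in \cite[Lemma 2.3]{HB3}.

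\begin{lemma}\label{lem-nec}
Let $c\in\Q$. Suppose that $q^cf_b$ is a modular function, or a sum as in Theorem \ref{thm-main}(2). Then $\Psi(b)=e^{ch}$ and $Cx^b\in\Qab$.
\end{lemma}
\begin{proof}
By the unbounded denominators theorem \cite[Theorem 1.0.1]{CDT}, a weakly holomorphic modular form on a finite index subgroup with integer Fourier coefficients is modular on a congruence subgroup. So in both cases $q^cf_b=\sum_kg_k$, where $g_k$ has weight $k$ on some $\Gamma(N)$.

We use two standard facts \cite[Chapters 3 and 6]{Shimura}. The forms of weight $k$ on $\Gamma(N)$ are stable under the action of $\mathrm{Aut}(\mathbb C)$ on Fourier coefficients. If such a form has rational coefficients at $\infty$, then its coefficients at $0$ lie in $\Qab$.

Forms of distinct weights are linearly independent, so the first fact shows that each $g_k$ has rational coefficients. Expanding at $0$, we find $\lambda\in\mathbb R$, $\epsilon>0$ and $a_k\in\Qab$, not all zero, such that
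\[
q^cf_b=e^{\lambda/h}\Big(\sum_ka_k(2\pi/h)^k+O(e^{-\epsilon/h})\Big).
\]
Comparison with \eqref{eq-asy} gives $\lambda=\Lambda$ and $\sum_ka_k(2\pi/h)^k=Cx^be^{-ch}\Psi(b)$. The right side has algebraic coefficients and $\pi$ is transcendental. Hence $a_k=0$ for $k\ne0$, which proves both claims.
\end{proof}

Fix a modular vector $b^0$. In Section \ref{sec-exam} it is always the first vector listed in Table \ref{tab-main}. Define
\[
\xi(b):=x^{b-b^0},\qquad E(b):=\frac{\Psi(b)}{\Psi(b^0)}=\exp\big(P(b)h+R(b)h^2+T(b)h^3+\cdots\big).
\]
The polynomials $P,R,T\in F[b]$ vanish at $b^0$. We call $b\in\Q^r$ \emph{admissible} if
\begin{equation}\label{eq-adm}
\xi(b)\in\Qab,\qquad P(b)\in\Q,\qquad E(b)=q^{-P(b)}.
\end{equation}
The last condition implies $R(b)=T(b)=0$. Every vector satisfying the hypothesis of Lemma \ref{lem-nec} is admissible.

Let $\ee_1,\dots,\ee_r$ be the standard basis. Cancelling a factor $1-q^{d_\nu n_\nu}$ in \eqref{eq-Nahm} gives
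\begin{equation}\label{eq-rec-f}
f_b=f_{b+d_\nu\ee_\nu}+q^{B_{\nu\nu}/2+b_\nu}f_{b+B\ee_\nu}.
\end{equation}
By \eqref{eq-z} and \eqref{eq-asy}, it follows that
\begin{equation}\label{eq-rec}
E(b)=z_\nu E(b+d_\nu\ee_\nu)+(1-z_\nu)q^{B_{\nu\nu}/2+b_\nu}E(b+B\ee_\nu).
\end{equation}
Put $\Delta_\nu g=g(b+d_\nu\ee_\nu)-g(b)$ and $\mathcal D_\nu g=w_\nu\Delta_\nu g+g(b+B\ee_\nu)-g(b)$.

\begin{lemma}\label{lem-PR}
The relations \eqref{eq-rec} and the vanishing at $b^0$ determine $P,R,T$. For all $\nu$,
\begin{equation}\label{eq-PR}
\mathcal D_\nu P=\tfrac12B_{\nu\nu}+b_\nu,\qquad \mathcal D_\nu R=-\tfrac12w_\nu(1+w_\nu)(\Delta_\nu P)^2.
\end{equation}
If $G=H^{-1}$ and $\gamma_\nu=d_\nu w_\nu-d_\nu^2w_\nu(1+w_\nu)G_{\nu\nu}$, then
\begin{equation}\label{eq-P}
P(b)=\tfrac12b^{\mathrm T}G(b+\gamma)+\mathrm{constant}.
\end{equation}
\end{lemma}
\begin{proof}
The coefficient of $h^k$ in \eqref{eq-rec} expresses $\mathcal D_\nu$ of the $k$-th coefficient of $\log E$ in terms of the earlier coefficients. For $k=1,2$ this gives \eqref{eq-PR}. If $g$ is a nonconstant polynomial with leading form $g_0$, then $(\mathcal D_\nu g)_\nu$ has leading form $H\nabla g_0\ne0$. This proves uniqueness. Formula \eqref{eq-P} is checked by substitution, using $BGB=B-W+WGW$ with $W=H-B$.
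\end{proof}

The same argument shows that $R$ is cubic, and that its coefficients are obtained successively by multiplying by $G$ and dividing by $2$ or $3$. So if $p\geq 5$ is good and $b^0$ is $p$-integral, then $R$ has $p$-integral coefficients, and \eqref{eq-PR} determines it modulo $p$.

The next lemma makes the first condition in \eqref{eq-adm} explicit.

\begin{lemma}\label{lem-ab}
Let $\xi\in\Qab$ be a positive real number, some positive power of which lies in $F$.
\begin{enumerate}
\item If $F$ is real and abelian, then $\xi^2\in F$, and $\sigma(\xi^2)/\xi^2$ is a square in $F$ for all $\sigma\in\mathrm{Gal}(F/\Q)$. In particular $\xi^2$ is totally positive. If $F$ is also cubic, then $\xi\in\sqrt{N_{F/\Q}(\xi^2)}\,F$.
\item Let $F=\Q(y)$, where $0<y<1$ and $y^2$ is a quadratic irrational with negative conjugate. Suppose $\xi=(1+y)^a\xi_0$, where $a\in\Q$ and some positive power of $\xi_0$ lies in $\Q(y^2)$. Then $a=0$.
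\end{enumerate}
\end{lemma}
\begin{proof}
(1) The field $F(\xi)$ is real and abelian. Hence the only possible conjugates of $\xi$ over $F$ are $\pm\xi$, and for every automorphism $\sigma$ the quotient $\sigma(\xi)/\xi$ is fixed by $\mathrm{Gal}(F(\xi)/F)$. In the cubic case it follows that $N_{F/\Q}(\xi^2)/\xi^6$ is a square in $F$.

(2) The quartic field $F$ is not normal, so $F\cap\Qab=\Q(y^2)$. Hence $(1+y)^{Na}$ is invariant under $y\mapsto-y$ for some $N>0$ with $Na\in\Z$. As $1+y>1-y>0$, this forces $a=0$.
\end{proof}

We write $\phi=(1+\sqrt5)/2$ and $s_M=2\cos(\pi/M)$. The minimal polynomials of $s_7$, $s_9$, $s_{11}$ are
\[
s^3-s^2-2s+1,\qquad s^3-3s-1,\qquad s^5-s^4-4s^3+3s^2+3s-1.
\]
The fields $\Q(\sqrt2)$ and $\Q(\sqrt5)$ have fundamental units $\sqrt2-1$ and $\phi$. The fields $\Q(s_7)$ and $\Q(s_9)$ have class number one, so their units are cyclotomic \cite[Theorem 8.2]{Washington}. Thus $\{s_7-1,\,1-s_7^{-2}\}$ and $\{s_9,\,s_9+1\}$ are bases for their groups of positive units.

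\subsection{Values at roots of unity}
Let $p$ be good and let $b^0$ be $p$-integral. Let $\OO$ be the ring of integers of the completion of $F$ at a prime above $p$. Let $\sigma$ be its Frobenius automorphism, and let $\zeta$ be a primitive $p$-th root of unity. We re-expand
\[
E(b)=\sum_{k\ge0}E_k(b)(q-1)^k,\qquad E_k\in F[b].
\]
Being a sequence of polynomial identities, \eqref{eq-rec} holds for all $b\in\Z_p^r$.

\begin{lemma}\label{lem-Frob}
Each $E_k$ maps $\Z_p^r$ into $\OO$. The function $E_\zeta(b):=\sum_kE_k(b)(\zeta-1)^k$ satisfies
\begin{equation}\label{eq-Frob}
E_\zeta(b+pt)=\chi(t)E_\zeta(b),\qquad \chi(t):=\prod_\nu\big(\sigma(z_\nu)/z_\nu^p\big)^{t_\nu/d_\nu}
\end{equation}
for all $b,t\in\Z_p^r$, where the powers are taken in $1+p\OO$.
\end{lemma}
\begin{proof}
Let $\Sh^t$ be translation by $t$, and put $Z_\mu=\Sh^{\ee_\mu}-1$. By Mahler's theorem, the ring $\OO[[Z_1,\dots,Z_r]]$ acts on continuous $p$-adic functions on $\Z_p^r$. This action preserves integrality of values, and $\Sh^t=\prod_\mu(1+Z_\mu)^{t_\mu}$. The power series $\mathcal D_\nu$ has no constant term, and its linear part is $\sum_\mu H_{\nu\mu}Z_\mu$. Since $H\in\mathrm{GL}_r(\OO)$, we have an equality of ideals
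\begin{equation}\label{eq-ideal}
(\mathcal D_1,\dots,\mathcal D_r)=(Z_1,\dots,Z_r).
\end{equation}

We have $E_0=1$. For $k\geq 1$, \eqref{eq-rec} gives
\[
\mathcal D_\nu E_k(b)=-\sum_{l=1}^k\binom{B_{\nu\nu}/2+b_\nu}{l}E_{k-l}(b+B\ee_\nu).
\]
By induction the right side takes values in $\OO$. By \eqref{eq-ideal}, so does every $Z_\mu E_k$. Since $E_k(b^0)=0$, the polynomial $E_k$ is integral on the dense set $b^0+\Z^r$, and hence on $\Z_p^r$. In particular $E_\zeta$ is well defined and continuous.

Fix $\nu$ and consider the operators
\[
X=z_\nu\Sh^{d_\nu\ee_\nu},\qquad Y=(1-z_\nu)\zeta^{B_{\nu\nu}/2+b_\nu}\Sh^{B\ee_\nu}.
\]
Then $(X+Y)E_\zeta=E_\zeta$ and $XY=\zeta^{d_\nu}YX$. The Gaussian binomial coefficients $\genfrac{[}{]}{0pt}{}{p}{l}$ with $0<l<p$ vanish at $\zeta^{d_\nu}$, so $(X+Y)^p=X^p+Y^p$. Therefore
\begin{equation}\label{eq-pth}
E_\zeta(b)=z_\nu^pE_\zeta(b+pd_\nu\ee_\nu)+(1-z_\nu)^pE_\zeta(b+pB\ee_\nu).
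\end{equation}
By definition $\chi(d_\nu\ee_\nu)=\sigma(z_\nu)/z_\nu^p$. We also have $\chi(B\ee_\nu)=\sigma(1-z_\nu)/(1-z_\nu)^p$: by \eqref{eq-z} the two sides have a common power, and $1+p\OO$ is torsion free.

Now fix $b$ and put $g(t)=E_\zeta(b+pt)/\chi(t)$. Then \eqref{eq-pth} becomes
\[
g(t)=\sigma(z_\nu)g(t+d_\nu\ee_\nu)+(1-\sigma(z_\nu))g(t+B\ee_\nu).
\]
So $g$ is annihilated by all $\sigma(\mathcal D_\nu)$. By \eqref{eq-ideal} it is annihilated by all $Z_\mu$, and hence it is constant.
\end{proof}

When $\xi(b)\in F$, we write $\Phi(b):=\xi(b)E_\zeta(b)$. These numbers satisfy \eqref{eq-rec-f} with $q=\zeta$.

\begin{corollary}\label{cor-Frob}
Let $b\equiv b'\pmod p$ be $p$-integral rational vectors, with $b$ admissible.
\begin{enumerate}
\item We have $E_\zeta(b')\in\zeta^{\Z}\OO^\times$. If $\xi(b')\in F$, then for all sufficiently divisible $N$,
\begin{equation}\label{eq-Phi}
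\Phi(b')^N=\sigma(\theta)\,\xi(b)^N,\qquad\text{where }\theta=\big(\xi(b')/\xi(b)\big)^{N/p}\in F.
\end{equation}
\item If $E_\zeta(b')$ is a root of unity, then $\xi(b)=\xi(b')$. This applies in particular when $b'$ is admissible.
\end{enumerate}
\end{corollary}
\begin{proof}
The rational number $P(b)=-E_1(b)$ is $p$-integral, so $E_\zeta(b)=\zeta^{-P(b)}$. By \eqref{eq-Frob}, $E_\zeta(b')\in\zeta^{\Z}\OO^\times$ and $E_\zeta(b')^N=\sigma(\theta)/\theta^p$. This proves (1).

In (2) we may choose $N$ so that $\sigma(\theta)=\theta^p$. Conjugate numbers have the same logarithmic Weil height, while taking the $p$-th power multiplies the height by $p$. So $\theta$ has height zero and is a root of unity. It is also a positive real number, and hence $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Take $b^0=b$, and apply Lemma \ref{lem-nec} and Corollary \ref{cor-Frob}(2).
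\end{proof}

\section{Modular vectors for the matrices of index $(1,2,2)$}\label{sec-exam}
In each example we let $b$ be admissible, write $\xi=\xi(b)$, and show that $b$ is listed in Table \ref{tab-main}. The listed vectors are admissible by \cite{WW} and Lemma \ref{lem-nec}.

We write $g_1\doteq g_2$ if the polynomial $g_1-g_2$ has rational coefficients. Each value of $z$ below is checked by substitution in \eqref{eq-z}. Each formula for $P$ is an evaluation of \eqref{eq-P}, and the formulas for $R$ and $T$ are the solutions of the linear equations in Lemma \ref{lem-PR}. Four of the polynomials $R$ are collected in Table \ref{tab-R}.

\begin{table}[htbp]
\footnotesize
\begin{tabular}{c|ccc|c}\hline
 & Example 2 & Example 4 & Example 7 & Example 9\\
 & $R \bmod 5$ & $R\bmod 5$ & $R\bmod 5$ & $750R$\\
$(X,Y,Z)$ & $(u,v,\delta)$ & $(b_1,b_2-1,b_3)$ & $(b_1,b_2,b_3)$ & $(U,v,\delta)$\\ \hline
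$X^3$ & 300 & 204 & 433 & $2180-1360\phi$\\
$X^2Y$ & 413 & 432 & 102 & $-8700+5400\phi$\\
$XY^2$ & 134 & 221 & 200 & $11400-7050\phi$\\
$Y^3$ & 321 & 123 & 144 & $-4875+3000\phi$\\
$X^2Z$ & 032 & 120 & 014 & $-3300+2040\phi$\\
$XYZ$ & 440 & 211 & 002 & $9120-5640\phi$\\
$Y^2Z$ & 030 & 113 & 034 & $-6300+3900\phi$\\
$XZ^2$ & 241 & 301 & 221 & $1404-888\phi$\\
$YZ^2$ & 014 & 402 & 113 & $-1920+1200\phi$\\
$Z^3$ & 014 & 204 & 123 & $-232+136\phi$\\
$X^2$ & 242 & 310 & 002 & $7890-4860\phi$\\
$XY$ & 333 & 414 & 020 & $-19200+11850\phi$\\
$Y^2$ & 142 & 213 & 012 & $22575/2-6975\phi$\\
$XZ$ & 214 & 010 & 102 & $-9792+6084\phi$\\
$YZ$ & 111 & 304 & 241 & $12780-7920\phi$\\
$Z^2$ & 323 & 020 & 402 & $2514-1536\phi$\\
$X$ & 243 & 342 & 003 & $6430-3980\phi$\\
$Y$ & 142 & 434 & 133 & $-12825/2+3975\phi$\\
$Z$ & 314 & 214 & 324 & $-5729+3524\phi$\\ \hline
\end{tabular}
\\[2mm]
\caption{Coefficients of $R$. A string of digits $lmn$ stands for $ls^2+ms+n$, where $s=s_7$ in Example 2 and $s=s_9$ in Examples 4 and 7. All constant terms are zero.}
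\label{tab-R}
\end{table}

\subsection{Examples 1, 7 and 8}
\subsubsection{Example 1}
With $s=s_{11}$ we have
\[
z=\Big(\frac{s}{s^2-1},\ \frac{s^2-1}{s^2},\ \frac{s^2-1}{s^2+s-1}\Big).
\]
Let $\lambda_0,\dots,\lambda_3$ be the barycentric coordinates of $b$ with respect to the four listed vectors, so that $\sum\lambda_l=1$. Put $\lambda_{lm}=\lambda_l\lambda_m$. Then $-22P\doteq s^4L_4+2s^3L_3+s^2L_2+2sL_1$, where
\begin{align*}
L_4&=-\lambda_{01}+33\lambda_{02}+7\lambda_{03}+26\lambda_{12}+8\lambda_{13}+18\lambda_{23},\\
L_3&=\lambda_{01}-12\lambda_{02}-2\lambda_{03}-9\lambda_{12}-\lambda_{13}-6\lambda_{23},\\
L_2&=\lambda_{01}-135\lambda_{02}-25\lambda_{03}-104\lambda_{12}-30\lambda_{13}-78\lambda_{23},\\
L_1&=-\lambda_{01}+29\lambda_{02}+2\lambda_{03}+22\lambda_{12}+\lambda_{13}+15\lambda_{23}.
\end{align*}
All four forms vanish because $P(b)\in\Q$. The combinations $L_1+L_3$, $L_2+L_4+6(L_1+L_3)$ and $L_3+L_4$ give
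\begin{gather}
\lambda_2(17\lambda_0+13\lambda_1+9\lambda_3)=0,\qquad \lambda_3(9\lambda_0+11\lambda_1+3\lambda_2)=0,\label{ex1-a}\\
\lambda_2(21\lambda_0+17\lambda_1+12\lambda_3)+\lambda_3(5\lambda_0+7\lambda_1)=0.\label{ex1-b}
\end{gather}
If $\lambda_2=\lambda_3=0$, then $L_3=\lambda_0\lambda_1=0$. If exactly one of $\lambda_2,\lambda_3$ vanishes, then \eqref{ex1-a} and \eqref{ex1-b} force $\lambda_0=\lambda_1=0$. In these cases $b$ is listed.

If $\lambda_2\lambda_3\neq0$, we solve \eqref{ex1-a} for $\lambda_2$ and $\lambda_3$. Then \eqref{ex1-b} becomes $(\lambda_0+\lambda_1)(\lambda_0+2\lambda_1)=0$. So $\lambda$ is proportional to $(9,-9,6,-4)$ or $(6,-3,-7,-7)$. At these points $L_3$ equals $-63$ and $66$, a contradiction.

\subsubsection{Example 7}
With $s=s_9$ we have
\[
z=\Big(\frac{s}{s+1},\ \frac{s}{s+1},\ \frac{s+1}{s^2}\Big),\qquad \det H=6(5s^2+8s+2).
\]
The prime $5$ is good. Put $U=b_1+b_2/2$, $V=3b_2$ and $W=b_3/2$. Then $\xi=z_1^Uz_3^W$, and $z_1,z_3$ form a basis of the positive units. So $U,W\in\Z$ by Lemma \ref{lem-ab}(1). We have $18P\doteq2s^2L_2+sL_1$, where
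\begin{align*}
L_2&=-(2U-V)^2+3W^2-2UW+7U-2V-6W,\\
L_1&=V^2-4UV+6U^2-4UW-6U+V+8W.
\end{align*}
Adding the equations $L_1=0$ and $L_2=0$ gives
\begin{equation}\label{ex7}
V=2U^2-6UW+3W^2+U+2W.
\end{equation}
Thus $b$ is $5$-integral and is determined by $\xi$. After substituting \eqref{ex7}, the congruence $L_1\equiv0\pmod 5$ has exactly the solutions
\[
(U,W)\equiv(0,0),\ (1,0),\ (2,1),\ (2,4),\ (3,4).
\]
The last two mean $b\equiv(4,1,3)$ and $b\equiv(3,0,3)$. There Table \ref{tab-R} gives $R\equiv3s^2+3s+1$ and $R\equiv3s^2+2s+2$, contrary to $R(b)=0$. Hence $b$ is congruent to a listed vector $b'$. Corollary \ref{cor-Frob}(2) gives $\xi(b)=\xi(b')$, and so $b=b'$.

\subsubsection{Example 8}
Let $s=s_9$ and $t=s^2-1$. Then $t^3=3s(s+1)$, so $t$ generates the prime above $3$. We have $z=(s/t,\ st/(s+1)^2,\ t/s^2)$. Write
\[
b=(0,1,0)+\lambda_1(-\tfrac12,-1,0)+\lambda_2(-1,0,0)+\lambda_3(1,0,2).
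\]
Then $\xi=s^{-\lambda_1-\lambda_2-\lambda_3}(s+1)^{\lambda_1}t^{\lambda_2}$. By Lemma \ref{lem-ab}(1), $\xi$ lies in $F$ or in $\sqrt3F$. Hence the $\lambda_l$ are all in $\Z$ or all in $\frac12+\Z$. We have $54P\doteq(4s-2s^2)L_2-3sL_1$, where
\begin{align*}
L_1&=(\lambda_1+2\lambda_3-\tfrac12)^2+(2\lambda_2+2\lambda_3-1)^2+2(\lambda_3-1)^2-\tfrac{13}4,\\
L_2&=3\lambda_1^2+5\lambda_2^2+9\lambda_3^2-6\lambda_1\lambda_2+6\lambda_1\lambda_3+6\lambda_2\lambda_3-3\lambda_1-5\lambda_2-9\lambda_3.
\end{align*}
If all $\lambda_l\in\frac12+\Z$, then $L_1\in\frac14+\Z$, which is impossible. The equation $L_1=0$ has twelve integer solutions:
\[
\begin{array}{c|l|l}
\lambda_3&(\lambda_1,\lambda_2)&L_2\\ \hline
0&(0,0),\ (1,0),\ (0,1),\ (1,1)&0,\ 0,\ 0,\ -6\\
1&(0,0),\ (0,-1),\ (-3,0),\ (-3,-1)&0,\ 4,\ 18,\ 4\\
2&(-3,-1),\ (-3,-2),\ (-4,-1),\ (-4,-2)&-2,\ -12,\ 4,\ -12
\end{array}
\]
The four solutions with $L_2=0$ are the listed vectors.

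\subsection{Examples 2, 9 and 11}
\subsubsection{Example 2}
With $s=s_7$ we have
\[
z=(1-s^{-2},\ s-1,\ (s-1)^2),\qquad \det H=14s^4/(2s-3).
\]
The prime $5$ is good. Write $b=(u+\delta-\frac12,2u,v)$, and put $U=u+\delta$ and $V=v-\delta$. Then $\xi=z_1^Uz_2^{U+V}$, so $U,V\in\Z$ by Lemma \ref{lem-ab}(1). We have $14P\doteq s^2L_2+2sL_1$, where
\begin{align*}
L_2&=4U^2-4U-V^2+V+7\delta(2V-8U+13)+133\delta^2,\\
L_1&=-U^2+3U+V^2-V-2UV+14\delta(U-2)-35\delta^2.
\end{align*}
The equation $L_2=0$ shows that $\delta$ is $5$-integral. Modulo $5$, the system $L_1=L_2=0$ has seven solutions. Three are the listed vectors, and the others are
\[
(u,v,\delta)\equiv(2,3,4),\ (4,0,4),\ (0,1,3),\ (0,0,4).
\]
At the first three of these, $R$ is congruent to $s^2+3s+1$, $2s^2+4s$ and $4s^2+4s+1$, so they are excluded. The last class contains the vector $b'$ with $(u,v,\delta)=(0,0,-1)$. Since $P=3/14$ at $b=(\frac12,2,1)$, relation \eqref{eq-rec} with $\nu=1$ gives
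\[
E(b')=z_1+(1-z_1)q^{-5/7},\qquad\text{so}\qquad E_\zeta(b')=1.
\]
Thus Corollary \ref{cor-Frob}(2) applies to all four remaining classes. It gives $(U,V)=(0,0)$, $(0,1)$, $(1,1)$ or $(-1,1)$.

In the last case $L_1=0$ reads $35\delta^2+42\delta+2=0$, which has no rational root. In the other cases it gives $\delta=0$ or $\delta=2(U-2)/5$. Only the first root is $5$-integral, so $b$ is listed.

\subsubsection{Example 9}
Here $z=(\phi/\sqrt5,\ \sqrt5/\phi^2,\ 1/\phi)$ and $\det H=10\sqrt5\,\phi^6$. We use the good prime $p=3$, for which $\sigma(\phi)=-1/\phi$. Write
\[
b=(U+\delta-1-\tfrac v2,\ 2U-v-1,\ v),
\]
and use $(U,v,\delta)$ as coordinates. The listed vectors are $(0,0,0)$, $(0,1,0)$ and $(1,1,0)$, where $P$ equals $0$, $\frac14$ and $\frac1{20}$.

We have $\xi=\phi^{\delta-U}5^{-\delta/2}$, so $2U,2\delta\in\Z$ by Lemma \ref{lem-ab}(1). By Table \ref{tab-R}, the coefficient of $\phi$ in $R$ is then a cubic in $v$ with $3$-integral coefficients and leading coefficient $4$. Hence $v$ is $3$-integral. Also $50P\doteq\phi L$, where
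\[
L=30U^2-100Uv+75v^2-20U\delta+40v\delta-4\delta^2+70U-75v-38\delta.
\]
The congruence $L\equiv0\pmod 3$ has nine solutions: the three listed vectors and the six vectors $b'$ in \eqref{ex9} below.

We compute $\Phi$ at these six vectors. The identity $(-y;q)_\infty/(y^2;q^2)_\infty=1/(y;q)_\infty$ shows that, for $\delta=0$,
\[
f_b=\sum_{m,k\ge0}\frac{q^{3m^2/4+mk+k^2+(U-(v+1)/2)m+vk}}{(q;q)_m(q^2;q^2)_k}.
\]
Apply \eqref{eq-rec-f} to both indices of this double sum and to the first index of the triple sum. At $q=\zeta$ we obtain
\begin{align*}
\Phi(U,v,0)&=\Phi(U+1,v,0)+\zeta^{U+v+1}\Phi(U+2,v+1,0),\\
\Phi(U,v,0)&=\Phi(U+1,v+2,0)+\zeta^{v+1}\Phi(U+2,v+2,0),\\
\Phi(U,v,\delta-1)&=\Phi(U,v,\delta)+\zeta^{U+v+\delta}\Phi(U+2,v+1,\delta).
\end{align*}
By \eqref{eq-Frob}, $\Phi$ is unchanged under $v\mapsto v+3$ and is multiplied by $-\phi$ under $U\mapsto U+3$. Its values at the listed vectors are $1$, $\zeta^2$ and $\zeta/\phi$. The relations first give
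\[
\Phi(2,2,0)=1-\zeta^2/\phi,\qquad \Phi(1,2,0)=\phi-\zeta,\qquad \Phi(-1,0,0)=1+\zeta/\phi,
\]
and then the second row of the following table.
\begin{equation}\label{ex9}
\begin{array}{c|cccccc}
b'&(0,2,0)&(-1,1,0)&(0,1,-1)&(1,2,-1)&(0,0,-2)&(-1,1,-2)\\ \hline
\Phi(b')&-2\zeta&\phi\zeta&-\phi&-\zeta&\phi^2&-\zeta^2/\phi\\
(U,\delta)&\text{none}&(-1,0)&(0,\frac12)&(1,\frac12)&(0,1)&(2,1)
\end{array}
\end{equation}
The third row records what \eqref{eq-Phi} forces when $b\equiv b'$. The first class is impossible, because the right side of \eqref{eq-Phi} is a unit at $2$. If $b'=(U',v',\delta')$ and $\Phi(b')$ is $\phi^k$ times a root of unity, then comparing the exponents of $\sqrt5$ and $\phi$ gives
\[
\delta=-\delta'/2,\qquad 4(\delta-U)=3k+\delta'-U'.
\]
If instead $b$ is congruent to a listed vector, Corollary \ref{cor-Frob}(2) gives $(U,\delta)=(0,0)$ or $(1,0)$.

For these seven pairs $(U,\delta)$ we solve the quadratic equation $L=0$. Its rational $3$-integral solutions are the listed vectors, $(0,1,\frac12)$ and $(1,\frac75,\frac12)$. At the last two points, $R$ equals $(33-21\phi)/50$ and $(81\phi-141)/250$. Hence $b$ is listed.

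\subsubsection{Example 11}
Let $\rho=1/(\phi+2)$. Then $z=(1/(1+\rho),\ 1-\rho^2,\ 1-\phi^{-4})$. Write $b=(\beta+a+\delta-1,\ 2\beta+2a-1,\ 2\beta)$, so that
\[
\xi=\phi^{a+\delta-\beta}\,(\sqrt5)^{\delta-a}\,(\phi+3)^{-\delta}.
\]
The number $\phi+3$ generates one of the two primes above $11$. We apply Lemma \ref{lem-ab}(1). The condition $\xi^2\in F$ gives $2\beta,2a,2\delta\in\Z$. The valuation at $\phi+3$ then gives $\delta\in\Z$, and total positivity gives $\beta\in\Z$. We have $-12100P\doteq\sqrt5L$, where
\begin{align*}
L&=121(5\beta^2-5\beta-10\beta a+11a^2-3a)-66\delta(5\beta-3a)+301\delta^2-117\delta\\
&=605\big(\beta-a-\tfrac{3\delta}{11}-\tfrac12\big)^2+726\big(a-\tfrac{\delta}{11}-\tfrac23\big)^2+250\big(\delta-\tfrac{37}{50}\big)^2-\tfrac{36649}{60}.
\end{align*}
Since $L=0$, the second expression gives $\delta\in\{0,1,2\}$, while the first gives $11\mid\delta(\delta+1)$. So $\delta=0$, and the second expression now gives $a\in\{0,\frac12,1\}$. For $a=\frac12$ and $a=1$ the equation for $\beta$ has no rational root. For $a=0$ we get $\beta\in\{0,1\}$, as listed.

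\subsection{Example 3}
Here $z=(1/\sqrt2,\ y,\ 1/(1+y))$ with $y^2=2\sqrt2-2$. Lemma \ref{lem-ab}(2) gives $b_3=1$. Write $b=(\beta+a-\frac12,2\beta,1)$. Summing over $k$, we get
\[
f_b=(-q^2;q^2)_\infty\sum_{i,j\ge0}\frac{q^{3i^2/2+4ij+4j^2+b_1i+b_2j}}{(q;q)_i(q^4;q^4)_j}.
\]
The infinite product cancels in $E(b)$, so we may apply Lemma \ref{lem-PR} to the double sum. With $t=\beta+1-(2-\sqrt2)a$, this gives
\begin{align*}
8P&=\beta^2+4\beta a-2a^2-6a+2\sqrt2\,a(a+2-\beta),\\
-96R&=(t-1)(t-3)(\sqrt2\,t+3-2\sqrt2)\\
&\quad+(\sqrt2-1)a\big(3t^2+(6a-18+3\sqrt2)t+4a^2+(3\sqrt2-15)a+28-13\sqrt2\big).
\end{align*}
Since $P(b)\in\Q$, we have $a=0$ or $\beta=a+2$. On these two lines $-96R$ equals
\[
\beta(\beta-2)\big(3+\sqrt2(\beta-1)\big)\quad\text{and}\quad(\sqrt2-1)a\big(10a^2+21a+8+3\sqrt2(a^2-2)\big),
\]
respectively. In each expression the last factor has no rational zero. Hence $a=0$ and $\beta\in\{0,2\}$.

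\subsection{Example 4}
With $s=s_9$ we have
\[
z=\Big(\frac{s}{s+1},\ \frac{s+1}{s^2},\ \frac{s}{s+1}\Big),\qquad\det H=12s(s+2)^2.
\]
The prime $5$ is good. Put $U=b_1+b_3/2$, $V=(b_2-1)/2$ and $W=b_1-b_3$. Then $\xi=z_1^Uz_2^V$, so $U,V\in\Z$ as in Example 7. We have $18P\doteq s^2L_2+2sL_1$, where
\begin{align*}
L_2&=W^2+5W+6V^2-4UV+6U-6V,\\
L_1&=U^2-W^2-2UV-5U+7V-4W.
\end{align*}
Adding the two equations gives $W=-(U^2-6UV+6V^2+U+V)$. Thus $b$ is $5$-integral and is determined by $\xi$. The solutions modulo $5$ are
\[
(U,V)\equiv(0,0),\ (1,0),\ (2,1),\ (0,3),\ (3,2).
\]
The last two mean $b\equiv(1,2,3)$ and $b\equiv(3,0,0)$. There Table \ref{tab-R} gives $R\equiv4s^2+3s+4$ and $R\equiv3s+3$. Hence $b$ is congruent to a listed vector, and it equals that vector by Corollary \ref{cor-Frob}(2).

\subsection{Example 5}
Here $z=(\frac34,\frac34,\frac89)$ and $\det H=1152$, so $5$ is good. Since $F=\Q$, the condition $P(b)\in\Q$ is empty, and we need $T$ as well as $R$. Write
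\[
b=(\beta+a-\tfrac12,\ \beta+e,\ 2\beta),\qquad m=2a+e,\qquad t=4\beta-m+3.
\]
Solving \eqref{eq-rec} through order $h^3$ gives
\begin{align*}
72P&=10\beta^2+8\beta a+4\beta e+7a^2-2ae+4e^2+4\beta-5a+2e-6,\\
-5184R&=t^3+(6a+3e-11)t^2+(54a^2-114a+27e^2-30e+15)t\\
&\quad+162a^3-387a^2+261a+81e^3-63e^2-45e-36ae+27,\\
93312T&=-\tfrac5{24}t^4+\big(\tfrac56-7a-\tfrac72e\big)t^3\\
&\quad+\big(\tfrac{245}{12}+\tfrac{93}2a+\tfrac{33}2e-\tfrac{63}2a^2-18ae-\tfrac{45}4e^2\big)t^2\\
&\quad+\big(\tfrac{81}2e^3-81a^2e-81ae^2+297ae-\tfrac{27}2e^2+409a+\tfrac{31}2e-\tfrac{85}2\big)t\\
&\quad-252a^3+\tfrac{2613}2a^2-\tfrac{2703}2a-\tfrac{729}2a^2e^2+\tfrac{1323}2ae^2+351a^2e-273ae\\
&\quad+\tfrac{729}8e^4-\tfrac{549}2e^3-\tfrac{273}4e^2+\tfrac{471}2e-\tfrac{495}8.
\end{align*}
We have $\xi=2^{1-m}3^{(m-1-\beta)/2}$, and $\xi^2\in\Q$ by Lemma \ref{lem-ab}(1). So $2m,2\beta\in\Z$. For fixed $t$ and $m$, the polynomial $-5184R$ is a cubic in $a$ with leading coefficient $-486$. Hence $b$ is $5$-integral.

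The congruences $R\equiv T\equiv0\pmod5$ have 17 solutions. Ten are the classes of the listed vectors. The other seven are represented by the vectors $b'$ with $(\beta,a,e)=(2n,-k,1-2l)$, where $(n,k,l)$ is given in \eqref{ex5-table}. We now compute $\Phi(b')$.

Let $\mu_n$ be the series $q^{n^2}\xi E$ at $(\beta,a,e)=(2n,0,1)$. At that point Euler's identities give
\[
q^{n^2}f_b=\sum_{N\ge0}q^{(N+n)^2}g_N,\qquad\text{where}\quad g(y)=\sum_{N\geq 0}g_Ny^N=\frac{(-yq^2;q^2)_\infty}{(y;q)_\infty}.
\]
From $(1-y)(1-yq)g(y)=(1+yq^2)g(yq^2)$ we obtain
\[
\mu_n=(1+q+q^{-2n-1})\mu_{n+1}-(q-q^{-2n-1})\mu_{n+2}.
\]
The last coefficient vanishes for $n=-1$, and $\mu_0=1$. So at $q=\zeta$, a primitive fifth root of unity,
\[
\mu_{-1}=1+2\zeta,\qquad\mu_{-2}=-1,\qquad\mu_{-3}=-1-2\zeta^2,\qquad\mu_{-4}=1+2\zeta-2\zeta^2,
\]
and $\mu_{n-5}=3\mu_n$ by \eqref{eq-Frob}. Let $\langle\cdot\rangle$ be the linear functional sending $y^n$ to the value of $\mu_n$ at $\zeta$. Repeated use of \eqref{eq-rec-f} with $\nu=1,2$ gives
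\[
\zeta^{n^2}\Phi(b')=\big\langle y^n(-y\zeta^{-k};\zeta)_k\,(-y\zeta^{2-2l};\zeta^2)_l\big\rangle.
\]
Also $\xi(b')=3^{-n}(4/3)^{k+l}$. We find the following values.
\begin{equation}\label{ex5-table}
\begin{array}{c|c|c}
(n,k,l)&\zeta^{n^2}\Phi(b')&|\Phi(b')|^5/\xi(b')\\ \hline
(-7,4,0)&-5-8\zeta&\\
(-6,4,4)&(20\zeta-20\zeta^2-8\zeta^4)/3&\\
(-7,4,4)&(-4\zeta+20\zeta^2+40\zeta^4)/3&\\
(-2,0,1)&2\zeta&8/3\\
(-3,1,1)&-2\zeta^2&2/3\\
(-6,1,4)&-8\zeta^2&32/3\\
(-4,1,3)&-4\zeta^2&4
\end{array}
\end{equation}

Suppose $b\equiv b'\pmod 5$. Since $\Q(\zeta)\cap\Q_5=\Q$, Corollary \ref{cor-Frob}(1) shows that $\Phi(b')$ is a rational multiple of a power of $\zeta$. This excludes the first three rows. By \eqref{eq-Phi}, the entry in the last column equals $\xi^4$, which is the square of a rational number. This excludes the next three rows. The last row gives $\xi=\sqrt2$, which is also the value of $\xi$ at the listed vector $(-1,0,-1)$.

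Together with Corollary \ref{cor-Frob}(2) for the ten listed classes, this shows that $b$ has the same $\xi$ as some listed vector. It therefore has the same pair $(t,m)$. For each such pair, the rational roots $a$ of the cubic $R$ are as follows.
\[
\begin{array}{c|ccccccc}
(t,m)&(-1,0)&(3,0)&(\frac12,\frac12)&(2,1)&(6,1)&(0,3)&(8,3)\\ \hline
a&0&0&0&0,\frac12,1&0,1,\frac{11}6&1,\frac76,\frac83&1
\end{array}
\]
At the roots $a=\frac{11}6$, $\frac76$ and $\frac83$, the value of $93312T$ is $-6930$, $\frac{63}2$ and $-2520$. The remaining ten roots are the listed vectors.

\subsection{Example 6}
With $y=\phi^{-1/2}$ we have $z=\big(\frac1{1+y},\frac{1+y}2,\frac{2y}{1+y}\big)$. Lemma \ref{lem-ab}(2) gives $b_1-\frac12=(b_2-b_3)/2$. So we may write $b=(\frac12+a,v+2a,v)$, and then
\[
P=\frac{v(v-4)}{8(\phi+2)}+\frac v5+\frac{a^2}2+\frac{a(1-a)}2\cdot\frac y{1+y}.
\]
Since $y\notin\Q(\phi)$, we get $a\in\{0,1\}$, and then $v\in\{0,4\}$.

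Summing over $i$ and over $j+k=m$ by the $q$-binomial theorem, we have
\[
f_b=\sum_{m\ge0}q^{4m^2+vm}\,\frac{(-q^{1+2a};q^2)_m\,(-q^{1+a+2m};q)_\infty}{(q^2;q^2)_m}.
\]
Changing $a$ from $0$ to $1$ divides every term by $1+q$. So $R=-\frac18$ when $a=1$ and $v\in\{0,4\}$. Hence $a=0$ and $b$ is listed.

\subsection{Examples 10, 12, 13, 14 and 15}
For these examples we write
\[
b=(u,\ v+\delta/2,\ v-\delta/2).
\]
All listed vectors have $\delta=\pm1$. By symmetry $z_2=z_3$, and $(0,1,-1)$ is an eigenvector of $H$ with eigenvalue $2/(1-z_2)$. So \eqref{eq-P} gives
\[
P(u,v,\delta)=P(u,v,1)+\tfrac18(\delta^2-1)(1-z_2).
\]

\subsubsection{Example 10}
Here $z=(2-\sqrt2,\ 1/\sqrt2,\ 1/\sqrt2)$. Put $X=2u-1$ and $Y=2(v-u)$. Then $\xi^2=(\sqrt2-1)^{X+1}(\sqrt2)^{-Y}$, so $X,Y\in\Z$ by Lemma \ref{lem-ab}(1). We have $16P\doteq\sqrt2(1-\delta^2-XY)$, and hence $\delta^2=1-XY$. After this substitution,
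\begin{align*}
384R&=-(Y+3)(Y^2-1)-3X^2-6X^2Y+12XY-\tfrac{\sqrt2}{2}XL,\\
L&=2X^2-12XY-3Y^2+12Y-2.
\end{align*}
If $X=0$, then $Y\in\{-3,-1,1\}$. If $X\neq0$, then $L=0$. Using this to remove $X^2$ from the rational part of $R$, we obtain
\[
Y\big(12X(6Y+1)+20Y^2-57Y-26\big)=0.
\]
The equation $L=0$ shows that $Y$ is even, and then reduction of $L/2$ modulo $4$ shows that $4\mid Y$. So the second factor is $2$ modulo $4$. Hence $Y=0$ and $X=\pm1$. In all five cases $\delta^2=1$, and we obtain the ten listed vectors.

\subsubsection{Examples 12, 13 and 15}
Let $s=s_7$. In these three examples, $(z_1,z_2)$ equals
\[
((s-1)^2,\ 1-s^{-2}),\qquad(s-1,\ 1-s^{-2}),\qquad(1-s^{-2},\ s-1),
\]
respectively, and $\xi=z_1^uz_2^v$. Let $\lambda_0,\lambda_1,\lambda_2$ be the barycentric coordinates of $(u,v)$ with respect to the three listed points. Thus $(\lambda_1,\lambda_2)$ equals $(v-2u,v)$, $(u-2v,v)$ and $(v-2u,u)$, respectively. Lemma \ref{lem-ab}(1) shows that all $\lambda_l$ are integers. Put
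\[
\epsilon=\tfrac74(\delta^2-1)\ge-\tfrac74.
\]
We must show that $\epsilon=0$ and that two of the $\lambda_l$ vanish.

(1) In Example 12,
\[
14P\doteq\lambda_0\lambda_1(3s^2-6s)+\lambda_0\lambda_2(2s^2-s)+\lambda_1\lambda_2(5s^2-9s)+\epsilon(s-2s^2).
\]
Hence $\epsilon=6\lambda_0\lambda_1+\lambda_0\lambda_2+9\lambda_1\lambda_2$ and $\lambda_1(9\lambda_0+13\lambda_2)=0$. If $\lambda_1=0$, then $\epsilon=\lambda_2(1-\lambda_2)$, so $\lambda_2\in\{0,1\}$. Otherwise $\lambda=(13n,1-4n,-9n)$ with $n\in\Z$. Then $\epsilon=-105n^2-3n$, so $n=0$.

(2) In Example 13, $14P\doteq M+\epsilon(s-2s^2)$, where
\[
M=\lambda_0\lambda_1(9s^2-4s)+\lambda_0\lambda_2(s^2+s)+\lambda_1\lambda_2(6s^2-3s).
\]
Hence $\epsilon=4\lambda_0\lambda_1-\lambda_0\lambda_2+3\lambda_1\lambda_2$ and $\lambda_0(\lambda_1+3\lambda_2)=0$. If $\lambda_0=0$, then $\epsilon=3\lambda_2(1-\lambda_2)$, so $\lambda_2\in\{0,1\}$. Otherwise $\epsilon=-35\lambda_2^2-13\lambda_2$, so $\lambda_1=\lambda_2=0$.

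(3) In Example 15, $14P\doteq M-\epsilon s$. The coefficient of $s^2$ gives
\[
\lambda_2^2+(4\lambda_1-1)\lambda_2+9\lambda_1(\lambda_1-1)=0.
\]
The discriminant is $1+28\lambda_1-20\lambda_1^2$, so $\lambda_1\in\{0,1\}$. The solutions are the three listed points, where $\epsilon=0$, and $\lambda=(3,1,-3)$. At the last point the coefficient of $s$ gives $\epsilon=-12$, which is impossible.

\subsubsection{Example 14}
With $y=\phi^{-1/2}$ we have $z=(1/(1+y),\ y,\ y)$. Lemma \ref{lem-ab}(2) gives $u=\frac12$, and then
\[
P=\frac{v(v-2)}{4(\phi+2)}+\frac v5+\frac{(\delta^2-1)(1-y)}8.
\]
Since $y\notin\Q(\phi)$, we get $\delta^2=1$, and then $v\in\{0,2\}$. These are the listed vectors.

\begin{proof}[Proof of Theorem \ref{thm-main}]
A vector with either of the two modularity properties is admissible by Lemma \ref{lem-nec}. We have just shown that every admissible vector is listed.

Conversely, the unstarred vectors are modular by \cite{WW}, and the resulting functions are modular on congruence subgroups by \cite{CDT}. For a starred vector, \cite[Theorem 1.4]{WW} writes $q^cf_b$ as a sum of nonzero eta quotients of weights $0$ and $1$, with $c=1/24$ or $25/24$. This proves (2).

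By Lemma \ref{lem-nec}, $c$ is determined by $b$. Since forms of distinct weights are linearly independent, the starred vectors are not modular. This proves (1).
\end{proof}

We close with a comment on scope. Theorem \ref{thm-main} places no restriction on the rational vector $b$, but it concerns the 15 matrices of Table \ref{tab-main}. Mizuno \cite[Section 4]{Mizuno} reports many further candidates in rank three. The classification of all matrices of index $(1,2,2)$ that admit a modular vector is not settled here.

\begin{thebibliography}{99}
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, The unbounded denominators conjecture, J. Amer. Math. Soc. 38 (2025), 627--702.
\bibitem{CY} D. Chen and S. Yin, Indefinite theta vectors and generalized Nahm sums of arbitrary rank, arXiv:2610.00967.
\bibitem{DJSX} J.Q.D. Du, K.Q. Ji, E.Y.Y. Shen and C.X.Y. Xu, Modular Nahm sums for symmetrizable matrices of indices $(2,\dots,2,1)$ and $(1,\dots,1,2)$, arXiv:2602.14483.
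\bibitem{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, The Habiro ring of a number field, arXiv:2412.04241.
\bibitem{HB1} C. Hakimoglu-Brown, A complete classification of modular Nahm sums of rank two, arXiv:2611.12868.
\bibitem{HB2} C. Hakimoglu-Brown, A degree-three bound for rank-two symmetrizable Nahm sums, arXiv:2612.06545.
\bibitem{HB3} C. Hakimoglu-Brown, Exceptional families and finiteness for modular Nahm sums of rank three, arXiv:2612.29782.
\bibitem{Mizuno} Y. Mizuno, Remarks on Nahm sums for symmetrizable matrices, arXiv:2305.02267.
\bibitem{Shimura} G. Shimura, Introduction to the Arithmetic Theory of Automorphic Functions, Princeton University Press, 1971.
\bibitem{VZ} M. Vlasenko and S. Zwegers, Nahm's conjecture: asymptotic computations and counterexamples, Commun. Number Theory Phys. 5 (2011), 617--642.
\bibitem{WW} B. Wang and L. Wang, Proofs of Mizuno's conjectures on rank three Nahm sums of index $(1,2,2)$, arXiv preprint, July 2024.
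\bibitem{Washington} L.C. Washington, Introduction to Cyclotomic Fields, 2nd ed., Springer, 1997.
\bibitem{Zagier} D. Zagier, The dilogarithm function, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.
\end{thebibliography}

\end{document}
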